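# Finite Satisfiability of Krom Sentences: the Prefix ∀∃∀∃ and a Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quantifier prefixes for which finite satisfiability of Krom sentences is decidable. These are prenex sentences, without equality or function symbols, whose clauses have at most two literals. The classical results, obtained between 1964 and 1982, do not cover the prefixes ∀∃∀∃…∃. We prove that the problem is undecidable already for ∀∃∀∃, even if the sentences are Horn, use only binary predicates and are known to be satisfiable. Together with a decision procedure for ∀∃∀, this completes the classification: finite satisfiability is undecidable exactly when ∀∃∀ is a proper subsequence of the prefix. The proofs treat the first Skolem function as the passage of time and binary clauses as moves of counters along timelines, which resembles an approach used for temporal description logics.

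## 1. Introduction

This article has two goals. One is to finish the classification of Krom sentences by quantifier prefix with respect to finite satisfiability. The other is to point out parallels between techniques developed by Artale et al. [2014] for temporal description logics and our treatment of this classical question.

Propositional clauses with at most two literals are easy to decide, but their first-order counterparts are not [Krom 1970]. The search for the borderline became a chapter of the classical decision problem; see [Börger et al. 1997]. Maslov [1964] proved satisfiability decidable for the prefixes ∃\*∀\*∃\*, and Aanderaa and Lewis [1973] did so for ∀∃∀. It is undecidable for ∃∀∃∀ and ∀∃∃∀ [Aanderaa 1971], and for ∀∃∀∀ and ∀∀∃∀ [Aanderaa and Lewis 1973]. Aanderaa and Lewis noted that these results cover all prefixes except ∀∃∀∃…∃.

Finite satisfiability needs separate arguments. Maslov's class has the finite model property [Aanderaa and Goldfarb 1974], whereas the class ∀∃∀ does not. Aanderaa et al. [1982] showed that the four undecidable classes above remain undecidable over finite structures. To the best of our knowledge, the prefixes ∀∃∀∃…∃ have not been classified for finite satisfiability. We settle all of them by proving undecidability for the shortest one, ∀∃∀∃.

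The standard reductions represent a machine configuration by an atom and an instruction by a binary clause. They need a way of testing one register while preserving another, and the prefix ∀∃∀∃ offers no evident means of doing so. Our proof has three ingredients instead.

First, the last existential quantifier gives each pair of elements a witness, whose timeline can serve as working space for a subroutine. Subroutines may call each other recursively, and two calls in succession express a conjunction.

Second, the arithmetic of these subroutines is unreliable, because their counters may lose value. We make every loss detectable by conserving the sum of two counters.

Third, each timeline of a finite structure ends in a cycle. This provides the base case for a downward induction, which reaches a contradiction precisely when a given counter machine does not halt.

The plan is as follows. Section 2 explains the temporal reading of Krom sentences and states the classification. Section 3 introduces the automata from which we reduce. Section 4 proves undecidability for ∀∃∀∃ and decidability for ∀∃∀. Section 5 lists some remaining questions.

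## 2. Krom Sentences and Timelines

### 2.1. A Motivating Example

Consider the sentence

$$\forall x\,\exists x'\,\forall y\;\bigl(E(x,x')\land (E(y,x)\to E(y,x'))\land\neg E(x,x)\bigr).$$

Let $f$ be a Skolem function for $x'$. We think of $u,fu,f^2u,\dots$ as the *timeline* of $u$. The first two clauses relate $u$ to all later points of its timeline, and so the third forbids cycles of $f$. The sentence is true in $(\mathbb N,<)$ but has no finite model.

A fourth quantifier $\exists z$ adds a binary Skolem function $g$. Now take the clauses

$$P(x,y)\to E(g(x,y),fx),\qquad E(x,y)\to E(x,fy),\qquad E(g(x,y),x)\to P'(x,y).$$

They say that $P(s,t)$ implies $P'(s,t)$ *provided that $s$ lies on a cycle*. The witness $g(s,t)$ keeps track of the pair while the condition is checked.

The timeline of the witness can also store a number. With

$$P(x,y)\to B(g(x,y),y),\qquad B(x,fy)\to B(fx,y),$$

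the atom $P(s,f^nu)$ implies $B(f^ng(s,f^nu),u)$. Thus $n$ has been copied to the new timeline.

Nothing obliges the copying to continue to the end. More generally, an implication that holds for all pairs $(f^mu,f^nu')$ also holds for larger $m$ and $n$, as we see by shifting $u$ and $u'$ along their timelines. The conditions we check on $m$ and $n$ will therefore be upward closed.

### 2.2. Krom Prefix Classes

A *Krom sentence* is a prenex first-order sentence without equality, constants or function symbols whose matrix is a conjunction of clauses with one or two literals. It is *Horn* if each clause has at most one positive literal. For a word $\Pi$ over $\{\forall,\exists\}$, we write $\mathrm{Krom}(\Pi)$ for the class of Krom sentences with prefix $\Pi$.

It is convenient to allow longer terms. A *timeline theory* is a finite set of universally closed clauses with one or two literals, in which all predicates are binary and every argument has the form $f^ax$, $f^ay$ or $f^ag(x,y)$, for $a\ge0$. We abbreviate $U(t,t)$ to $U(t)$.

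**Lemma 2.1.** *From a timeline theory $\Phi$ one can compute a sentence in $\mathrm{Krom}(\forall\exists\forall\exists)$, with binary predicates only, that has models on exactly the same domains as $\Phi$. If $\Phi$ is Horn, then so is the sentence.*

*Proof.* Let $k$ be the largest exponent of $f$ in $\Phi$. For each predicate $P$ and $0\le a,b\le k$, take a predicate $P^{a,b}$, with $P^{0,0}=P$ and the others fresh. Add the equivalences

$$P^{a+1,b}(x,y)\leftrightarrow P^{a,b}(fx,y)\quad(a<k),\qquad P^{0,b+1}(y,x)\leftrightarrow P^{0,b}(y,fx)\quad(b<k),$$

each written as two Horn clauses. Together they hold iff each $P^{a,b}(s,t)$ is equivalent to $P(f^as,f^bt)$. We may therefore replace every atom $P(f^as,f^bt)$ of $\Phi$, where $s,t\in\{x,y,g(x,y)\}$, by $P^{a,b}(s,t)$. Only the terms $x$, $fx$, $y$ and $g(x,y)$ remain. So the result is the Skolem form of a sentence with prefix $\forall x\exists x'\forall y\exists z$. ∎

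### 2.3. Summary of the Results and Related Work

Table I collects the results on finite satisfiability. Its first and last rows rest on the following published theorems.

**(K₁)** For $\Pi\in\exists^*\forall^*\exists^*$, satisfiability in $\mathrm{Krom}(\Pi)$ is decidable [Maslov 1964], and every satisfiable sentence has a finite model [Aanderaa and Goldfarb 1974].

**(K₂)** For $\Pi$ among ∃∀∃∀, ∀∃∃∀, ∀∃∀∀ and ∀∀∃∀, there is a computable map from first-order sentences to $\mathrm{Krom}(\Pi)$ that preserves and reflects both satisfiability and finite satisfiability [Aanderaa et al. 1982]. Hence finite satisfiability in these classes is undecidable [Trakhtenbrot 1950].

**Table I.** Finite satisfiability of Krom sentences.

| Prefix | Finite satisfiability | Reference |
|---|---|---|
| ∃\*∀\*∃\* | decidable | (K₁) |
| ∀∃∀ | decidable | Theorem 4.6 |
| **∀∃∀∃** | **undecidable** | **Theorem 4.1** |
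| ∃∀∃∀, ∀∃∃∀, ∀∃∀∀, ∀∀∃∀ | undecidable | (K₂) |

**Theorem 2.2.** *Finite satisfiability in $\mathrm{Krom}(\Pi)$ is undecidable if and only if ∀∃∀ is a proper subsequence of $\Pi$.*

*Proof.* If ∀∃∀ is not a subsequence of $\Pi$, then $\Pi\in\exists^*\forall^*\exists^*$ and (K₁) applies. If $\Pi$ is ∀∃∀, we use Theorem 4.6. Otherwise $\Pi$ has a subsequence of length four that contains ∀∃∀. There are five such words, and they appear in the last two rows of Table I. Undecidability passes to $\Pi$ by inserting vacuous quantifiers. ∎

The main new result is Theorem 4.1. We include Theorem 4.6 to make the classification self-contained. Its proof is elementary, and we make no claim of priority for it.

Artale et al. [2014] also view a structure as a family of timelines that can be shifted independently (their Section 4.3). In Theorem 4.6, we loosely follow their translation of chains of binary clauses into paths of unary automata, described by arithmetic progressions (Section 5). Our subroutines resemble a device from their undecidability proof (Section 6.1), where a pattern is written on the timeline of a fresh successor and then transferred back. They transfer it by means of functional roles. These are not available here, so we rely on the term $g(x,y)$.

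The encoding of machines by Horn clauses with two literals is due to Aanderaa [1971] and Börger [1971]. Computing a function only up to losses goes back to Rabin; see [Hack 1976]. A conserved budget that grows by one after each faultless round is the standard method for proving boundedness undecidable in reset nets and lossy counter machines [Dufourd et al. 1998; Mayr 2003].

The automata of Section 3 use the prime-exponent coding of Minsky [1967]. They are close in spirit to the equations over sets of numbers of Jeż and Okhotin [2010].

## 3. Reducing Counter Machines to Division Automata

A *division automaton* $\mathcal A$ has a finite set of states, an initial state $q_0$ and finitely many *rules*

$$q\Leftarrow c_1\land c_2 .$$

Here $q$ is a state and $c_1,c_2$ are *calls*. A call is either the symbol $\mathsf{zero}$ or a triple $(p,\rho,q')$, with integers $p\ge1$ and $\rho\ge0$ and a state $q'$. We write $q\Leftarrow c$ for $q\Leftarrow c\land c$.

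The *accepted sets* $\mathrm{Acc}(q)\subseteq\mathbb N$ are the least sets such that $\mathrm{Acc}(c_1)\cap\mathrm{Acc}(c_2)\subseteq\mathrm{Acc}(q)$ for every rule, where

$$\mathrm{Acc}(\mathsf{zero})=\{0\},\qquad \mathrm{Acc}(p,\rho,q')=\{pb+\rho\mid b\in\mathrm{Acc}(q')\}.$$

By minimality, a number is in $\mathrm{Acc}(q)$ iff both calls of some rule for $q$ accept it. We call $\mathcal A$ *universal* if $\mathrm{Acc}(q_0)=\mathbb N$.

A *two-counter machine* has labelled instructions of three kinds:

- increment counter $i$ and go to $\ell'$;
- if counter $i$ is zero, go to $\ell'$, and otherwise decrement it and go to $\ell''$;
- halt.

Whether such a machine halts when started at its first label $\ell_0$ with both counters zero is $\Sigma^0_1$-complete [Minsky 1967].

**Lemma 3.1.** *Given a two-counter machine, one can construct a division automaton that is universal iff the machine does not halt.*

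*Proof.* Let $(d_1,e_1)=(2,3)$ and $(d_2,e_2)=(5,7)$. For $m\ge1$, let $\gamma_i(m)$ be the exponent of $d_i$ in $m$ minus the exponent of $e_i$ in $m$. Division by $d_i$ decrements $\gamma_i$, division by $e_i$ increments it, and division by $210$ changes neither $\gamma_1$ nor $\gamma_2$.

We begin with auxiliary states. The rules $\mathit{all}\Leftarrow\mathsf{zero}$ and $\mathit{all}\Leftarrow(1,1,\mathit{all})$ give $\mathrm{Acc}(\mathit{all})=\mathbb N$. For $i=1,2$ and $0<\rho<d_ie_i$, take

$$\begin{aligned}
\mathit{eq}_i&\Leftarrow(d_ie_i,0,\mathit{eq}_i), &\qquad \mathit{eq}_i&\Leftarrow(d_ie_i,\rho,\mathit{all})\quad\text{if }\gcd(\rho,d_ie_i)=1,\\
\mathit{ne}_i&\Leftarrow(d_ie_i,0,\mathit{ne}_i), & \mathit{ne}_i&\Leftarrow(d_ie_i,\rho,\mathit{all})\quad\text{if }\gcd(\rho,d_ie_i)>1.
\end{aligned}$$

These rules remove the largest power of $d_ie_i$ and inspect what is left. So $\mathit{eq}_i$ accepts exactly the $m\ge1$ with $\gamma_i(m)=0$, and $\mathit{ne}_i$ accepts exactly the $m\ge1$ with $\gamma_i(m)\ne0$.

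Every label $\ell$ is a state, with the rules $\ell\Leftarrow(210,\rho,\mathit{all})$ for $0<\rho<210$. An increment instruction also has the rule $\ell\Leftarrow(e_i,0,\ell')$. A test instruction also has the rules

$$\ell\Leftarrow(1,0,\mathit{eq}_i)\land(210,0,\ell'),\qquad \ell\Leftarrow(1,0,\mathit{ne}_i)\land(d_i,0,\ell'').$$

The initial state $q_0$ is new and has the four rules

$$q_0\Leftarrow\mathsf{zero},\qquad q_0\Leftarrow(1,0,\mathit{ne}_1),\qquad q_0\Leftarrow(1,0,\mathit{ne}_2),\qquad q_0\Leftarrow(1,0,\ell_0).$$

Suppose that $m\ge1$ and $(\ell,\gamma_1(m),\gamma_2(m))$ is a configuration of the machine. The rules give three cases.

1. If $210\nmid m$, then $m\in\mathrm{Acc}(\ell)$.
2. If $210\mid m$ and $\ell$ is a halt instruction, then $m\notin\mathrm{Acc}(\ell)$.
3. Otherwise, the next configuration is $(\ell^+,\gamma_1(m^+),\gamma_2(m^+))$, where $m^+$ is $m$ divided by one of $2,3,5,7,210$. Moreover, $m\in\mathrm{Acc}(\ell)$ iff $m^+\in\mathrm{Acc}(\ell^+)$.

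Assume that the machine does not halt. The state $q_0$ accepts $0$ and every $m\ge1$ with some $\gamma_i(m)\ne0$. For any other $m$, iterating case 3 from $\ell_0$ decreases the number and never leads to case 2. So it ends in case 1, and $m$ is accepted.

Assume that the machine halts after $k$ steps, and let $m=210^{k+1}$. Each step lowers every exponent by at most one, so the iteration ends in case 2. Hence $m\notin\mathrm{Acc}(\ell_0)$. The other rules for $q_0$ do not accept $m$ either. ∎

## 4. Krom Sentences over Finite Domains

### 4.1. The Prefix ∀∃∀∃: Undecidability

**Theorem 4.1.** *Finite satisfiability in $\mathrm{Krom}(\forall\exists\forall\exists)$ is $\Sigma^0_1$-complete. This holds even for Horn sentences that have only binary predicates and are satisfiable.*

*Proof.* Membership in $\Sigma^0_1$ follows by enumerating finite structures. For hardness, let $\mathcal A$ be a division automaton. We construct a satisfiable Horn timeline theory $\Phi_{\mathcal A}$ that has a finite model iff $\mathcal A$ is not universal. Lemmas 2.1 and 3.1 then give the theorem.

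The theory simulates $\mathcal A$ on pairs $(m,n)$. The automaton works on $m$, and whatever it removes from $m$ is added to $n$. An exact division preserves the *budget* $m+n$, while an inexact one reduces it. The call $\mathsf{zero}$ starts a new round from $(n+1,0)$, so the budget grows by one if nothing has been lost. A round succeeds immediately if its budget is large enough to reach a cycle of $f$.

Step 1 defines the theory. Steps 2 and 3 prove the two directions of the equivalence.

**Step 1.** A *site* is an occurrence of a call in a rule. Number the sites $1,\dots,K-1$ and write

$$t+k\quad\text{for}\quad f^{Kk}t .$$

Thus numbers are stored in units of $K$ time steps. The remainder modulo $K$ will serve as a return address.

Take predicates $\mathit{Call}_q$ and $\mathit{Ret}_q$ for each state $q$, and a predicate $\mathit{Mid}_\sigma$ for each rule $\sigma$. If $\sigma$ is $q\Leftarrow c_1\land c_2$ and its sites are $j_1$ and $j_2$, we use the names

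$$\mathit{In}_{j_1}=\mathit{Call}_q,\qquad \mathit{Out}_{j_1}=\mathit{In}_{j_2}=\mathit{Mid}_\sigma,\qquad \mathit{Out}_{j_2}=\mathit{Ret}_q .$$

The remaining predicates are $E$ and $B_j,G_j,S_j,U_j,W_j$, for each site $j$.

The theory contains the unit clauses

$$\mathit{Call}_{q_0}(g(x,y),g(x,y)),\qquad \neg\mathit{Ret}_{q_0}(g(x,y),g(x,y)),\tag{1}$$

and the test for cycles from Section 2.1:

$$\mathit{Call}_{q_0}(x,y)\to E(g(x,y),x+1),\quad E(x,y)\to E(x,y+1),\quad E(g(x,y),x)\to\mathit{Ret}_{q_0}(x,y).\tag{2}$$

We call $j$ a *division site* if its call is a triple $(p,\rho,q')$. Otherwise $j$ is a *zero site*, and we put $p=\rho=1$. For every site $j$, the following clauses copy $n$ to the timeline of the witness and prepare two arguments with address $j$:

$$\mathit{In}_j(x,y)\to B_j(g(x,y),y),\tag{3}$$

$$B_j(x,y+1)\to B_j(x+1,y),\tag{4}$$

$$B_j(x,y)\to G_j(f^jx,f^jx),\tag{5}$$

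$$G_j(x+1,y)\to G_j(x,y),\tag{6}$$

$$G_j(x,y)\to S_j(x,y+\rho).\tag{7}$$

A division site guesses the quotient $b$ and makes its call. After the return, it checks that $pb+\rho\le m$:

$$S_j(x,y)\to S_j(x+1,\,y+(p-1)),\tag{8}$$

$$S_j(x,y)\to\mathit{Call}_{q'}(x,y),\tag{9}$$

$$\mathit{Ret}_{q'}(f^jx,y)\to U_j(x),\tag{10}$$

$$U_j(x)\to W_j(x,y+\rho),\tag{11}$$

$$W_j(x+1,y)\to W_j(x,y+p),\tag{12}$$

$$W_j(g(x,y),x)\to\mathit{Out}_j(x,y).\tag{13}$$

A zero site starts a new round:

$$S_j(x,y)\to\mathit{Call}_{q_0}(y,x),\tag{14}$$

$$\mathit{Ret}_{q_0}(y,f^jx)\to U_j(x),\tag{15}$$

$$U_j(g(x,y))\to\mathit{Out}_j(x,y).\tag{16}$$

Let $\Phi_{\mathcal A}$ consist of (1)–(16). It is a Horn timeline theory, and it always has an infinite model. Indeed, on $\mathbb N$, let $f$ be the successor function, $g(s,t)=s$, and $E$ the relation $<$. Make all $\mathit{Call}_q,B_j,G_j,S_j$ total and all other predicates empty.

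**Step 2.** We first show that finiteness permits a downward induction on the budget.

**Lemma 4.2.** *If $\mathcal A$ is universal, then $\Phi_{\mathcal A}$ has no finite model.*

*Proof.* Suppose that there is a model with a finite domain $D$. For a state $q$, let $V_q$ be the set of $(m,n)\in\mathbb N^2$ such that

$$\mathit{Call}_q(u+m,u'+n)\ \text{ implies }\ \mathit{Ret}_q(u+m,u'+n),\qquad\text{for all }u,u'\in D.$$

For a site $j$, define $V_j$ in the same way, using $\mathit{In}_j$ and $\mathit{Out}_j$. These sets have four properties.

**(V₁)** If a rule for $q$ has sites $j_1$ and $j_2$, then $V_{j_1}\cap V_{j_2}\subseteq V_q$.

**(V₂)** If $m\ge|D|$, then $(m,0)\in V_{q_0}$.

**(V₃)** If site $j$ has the call $(p,\rho,q')$ and $(b,\,n+(p-1)b+\rho)\in V_{q'}$, then $(pb+\rho,\,n)\in V_j$.

**(V₄)** If $j$ is a zero site and $(n+1,0)\in V_{q_0}$, then $(0,n)\in V_j$.

Property (V₁) follows from the definition of $\mathit{In}$ and $\mathit{Out}$.

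For (V₂), the element $s=u+m$ lies on a cycle of $f^K$, so $s=s+k$ for some $k\ge1$. By (2), $\mathit{Call}_{q_0}(s,t)$ implies $E(g(s,t),s+k)$, and hence $\mathit{Ret}_{q_0}(s,t)$.

For (V₃) and (V₄), suppose that $\mathit{In}_j(s,t)$ holds, where $s=u+m$ and $t=u'+n$. Put $w=g(s,t)$ and $w'=f^jw$. Clauses (3)–(7) give, in turn,

$$B_j(w,u'+n),\quad B_j(w+n,u'),\quad G_j(w'+n,w'+n),\quad G_j(w',w'+n),\quad S_j(w',w'+(n+\rho)).$$

In the case of (V₃), we have $m=pb+\rho$. Applying (8) $b$ times and then (9), we obtain

$$\mathit{Call}_{q'}\bigl(w'+b,\ w'+(n+(p-1)b+\rho)\bigr).$$

By assumption, $\mathit{Ret}_{q'}$ holds of the same pair. Since $w'+b=f^j(w+b)$, clauses (10)–(12) give

$$U_j(w+b),\qquad W_j(w+b,u+\rho),\qquad W_j(w,u+(pb+\rho)).$$

The last atom is $W_j(g(s,t),s)$, so (13) yields $\mathit{Out}_j(s,t)$.

In the case of (V₄), clause (14) gives $\mathit{Call}_{q_0}(w'+(n+1),w')$. By assumption, $\mathit{Ret}_{q_0}$ holds of the same pair. Then (15) gives $U_j(w)$, and (16) gives $\mathit{Out}_j(s,t)$.

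Now let $M\ge0$ and suppose that $(M+1,0)\in V_{q_0}$. We claim that

$$m\in\mathrm{Acc}(q)\ \text{ and }\ m\le M\quad\text{imply}\quad (m,M-m)\in V_q .$$

The proof is by induction on the derivation of $m\in\mathrm{Acc}(q)$. By (V₁), it suffices to show that $(m,M-m)\in V_j$ for both sites $j$ of the last rule used.

- At a zero site, we have $m=0$, and (V₄) applies with $n=M$.
- At a division site, $m=pb+\rho$ with $b\in\mathrm{Acc}(q')$ and $b\le M$. The induction hypothesis gives $(b,M-b)\in V_{q'}$. As $M-b=(M-m)+(p-1)b+\rho$, property (V₃) applies.

This proves the claim. Since $\mathcal A$ is universal, we have $M\in\mathrm{Acc}(q_0)$, and so $(M,0)\in V_{q_0}$.

Starting from (V₂) and descending, we reach $(0,0)\in V_{q_0}$. This contradicts (1). ∎

**Step 3.** Conversely, a rejected number stops the induction, and we use it to build a finite model.

**Lemma 4.3.** *If $\mathcal A$ is not universal, then $\Phi_{\mathcal A}$ has a finite model.*

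*Proof.* Fix $M\notin\mathrm{Acc}(q_0)$. For each state or call $\alpha$, put

$$A_\alpha=\{(m,n)\mid m+n>M\}\ \cup\ \{(m,n)\mid m+n=M,\ m\in\mathrm{Acc}(\alpha)\}.$$

These sets are upward closed in $\mathbb N^2$. For every rule $q\Leftarrow c_1\land c_2$, we have $A_{c_1}\cap A_{c_2}\subseteq A_q$. Also, $(0,0)\notin A_{q_0}$.

For a site $j$ and $m,n\in\mathbb N$, we define a threshold $\beta_j(m,n)$. It is $0$ if $m+n>M$. Otherwise, it is the least $b$ such that

- $(b,\,n+(p-1)b+\rho)\in A_{q'}$, if $j$ has the call $(p,\rho,q')$;
- $(n+1,\,b)\in A_{q_0}$, if $j$ is a zero site.

In all cases $\beta_j(m,n)\le M+1$. The following property expresses that losses are detected.

**(A)** *Let $c$ be the call at site $j$, and let $\beta=\beta_j(m,n)$. If $j$ is a division site and $p\beta+\rho\le m$, or if $j$ is a zero site and $\beta=0$, then $(m,n)\in A_c$.*

This is trivial if $m+n>M$, so assume that $m+n\le M$. At a division site, the definition of $\beta$ gives

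$$M\le n+p\beta+\rho\le n+m\le M .$$

Hence $m+n=M$, $m=p\beta+\rho$ and $\beta\in\mathrm{Acc}(q')$, as required. At a zero site, $(n+1,0)\in A_{q_0}$. Since $M\notin\mathrm{Acc}(q_0)$, this forces $n+1>M$. Thus $(m,n)=(0,M)$, which is in $A_{\mathsf{zero}}$. This proves (A).

*The domain.* Choose $T>M$ such that $T\ge p(M+1)+\rho$ for every site. An element $s$ of the model consists of

- a *type* $(m_s,n_s,J_s)$, where $0\le m_s,n_s\le T$ and $J_s\subseteq\{0,\dots,K-1\}$;
- a *value* $|s|\in\{0,\dots,T\}$;
- an *address* $r_s\in\{0,\dots,K-1\}$.

All combinations are allowed. The function $f$ preserves the type. If $r_s<K-1$, it increments the address and preserves the value. If $r_s=K-1$, it resets the address to $0$ and changes the value to $\min(|s|+1,T)$.

Consequently, $s+k$ has the same type and address as $s$, and $|s+k|=\min(|s|+k,T)$. If $r_s=0$ and $j<K$, then $f^js$ has address $j$ and the same type and value as $s$.

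*The predicates.* In the following, $p$ and $\rho$ are the parameters of site $j$, and $\beta$ stands for $\beta_j(m_s,n_s)$:

$$\begin{array}{lcl}
E(s,t)&\text{iff}&0\in J_s\text{ and }|t|\ge\min(m_s+1,T),\\[2pt]
B_j(s,t)&\text{iff}&j\in J_s,\ r_s=0,\text{ and }\bigl(\beta=0\text{ or }|s|+|t|\le n_s\bigr),\\[2pt]
G_j(s,t)&\text{iff}&j\in J_s,\ r_s=r_t=j,\text{ and }\bigl(\beta=0\text{ or }|t|\le n_s\bigr),\\[2pt]
S_j(s,t)&\text{iff}&j\in J_s,\ r_s=r_t=j,\text{ and }\bigl(|s|\ge\beta\text{ or }|t|\le n_s+(p-1)|s|+\rho\bigr),\\[2pt]
U_j(s,t)&\text{iff}&r_s\ne0\text{ or }\bigl(j\in J_s\text{ and }|s|\ge\beta\bigr),\\[2pt]
W_j(s,t)&\text{iff}&r_s\ne0\text{ or }\bigl(j\in J_s\text{ and }p|s|+|t|\ge p\beta+\rho\bigr).
\end{array}$$

Let $\mathit{Call}_q(s,t)$ hold iff $s$ and $t$ have the same address $j$ and one of the following is true:

- $j=0$;
- $j$ is a division site with the call $(p,\rho,q)$, and $S_j(s,t)$ holds;
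- $j$ is a zero site, $q=q_0$, and $S_j(t,s)$ holds.

For a state $q$ and a rule $\sigma$ of the form $q\Leftarrow c_1\land c_2$, set

$$\begin{array}{lcl}
\mathit{Ret}_q(s,t)&\text{iff}&\mathit{Call}_q(s,t)\text{ and }(|s|,|t|)\in A_q,\\[2pt]
\mathit{Mid}_\sigma(s,t)&\text{iff}&\mathit{Call}_q(s,t)\text{ and }(|s|,|t|)\in A_{c_1}.
\end{array}$$

Since $A_{c_1}\cap A_{c_2}\subseteq A_q$, every site $j$, with its call $c$, satisfies the following.

**(B)** *If $\mathit{In}_j(s,t)$ holds and $(|s|,|t|)\in A_c$, then $\mathit{Out}_j(s,t)$ holds.*

*The witnesses.* None of the definitions so far refers to $g$. Write $\mathit{In}_0$ for $\mathit{Call}_{q_0}$. We let $g(s,t)$ be the element with value $0$, address $0$ and type

$$\bigl(|s|,\ |t|,\ \{j\mid \mathit{In}_j(s,t)\}\bigr).$$

*The clauses.* We check them in order. Throughout, $\beta$ is computed from the type of the first argument of $B_j,G_j,S_j,U_j$ or $W_j$.

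- **(1).** Witnesses have address and value $0$, and $(0,0)\notin A_{q_0}$.

- **(2).** The first two clauses follow from the definitions of $E$ and $g$. If $E(g(s,t),s)$ holds, then so does $\mathit{Call}_{q_0}(s,t)$, and $|s|\ge\min(|s|+1,T)$. Hence $|s|=T>M$, which gives $\mathit{Ret}_{q_0}(s,t)$.

- **(3).** For $w=g(s,t)$, we have $j\in J_w$, $r_w=0$ and $|w|+|t|=n_w$.

- **(4).** Suppose that $B_j(s,t+1)$ holds. Only the case $\beta>0$ needs an argument. In that case $|t+1|\le n_s\le M<T$, so $|t+1|=|t|+1$. Therefore $|s+1|+|t|\le|s|+|t+1|\le n_s$.

- **(5).** If $B_j(s,t)$ holds, then $r_s=0$. So $f^js$ has address $j$ and value $|s|$, and either $\beta=0$ or $|s|\le n_s$.

- **(6).** The relation $G_j$ does not depend on the value of its first argument.

- **(7).** If $\beta=0$, then $|s|\ge\beta$. Otherwise, $|t+\rho|\le|t|+\rho\le n_s+\rho$.

- **(8).** If $|s|\ge\beta$, then also $|s+1|\ge\beta$. Otherwise $|s|<T$, so the first value grows by exactly one, while the second grows by at most $p-1$.

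- **(9) and (14).** These hold by the definition of $\mathit{Call}$.

- **(10).** Suppose that $\mathit{Ret}_{q'}(f^js,t)$ holds. If $r_s\ne0$, then $U_j(s)$ is true. Otherwise $f^js$ has address $j$ and value $|s|$, so $S_j(f^js,t)$ holds and $(|s|,|t|)\in A_{q'}$. In particular, $j\in J_s$. If $|s|<\beta$, then $|t|\le n_s+(p-1)|s|+\rho$. Upward closure of $A_{q'}$ then contradicts the minimality of $\beta$. Thus $|s|\ge\beta$, and $U_j(s)$ holds.

- **(11).** We have $|t+\rho|\ge\rho$, because $T\ge\rho$.

- **(12).** Suppose that $W_j(s+1,t)$ holds and $r_s=0$, so that $j\in J_s$. If $|t+p|=T$, the required inequality follows from $T\ge p\beta+\rho$. Otherwise, $p|s|+|t+p|=p(|s|+1)+|t|\ge p|s+1|+|t|\ge p\beta+\rho$.

- **(13).** If $W_j(g(s,t),s)$ holds, then so does $\mathit{In}_j(s,t)$, and $|s|\ge p\beta_j(|s|,|t|)+\rho$. Apply (A) and (B).

- **(15).** Suppose that $\mathit{Ret}_{q_0}(t,f^js)$ holds and $r_s=0$. Then $S_j(f^js,t)$ holds, so $j\in J_s$, and $(|t|,|s|)\in A_{q_0}$. If $|s|<\beta$, then $|t|\le n_s+1$. This gives $(n_s+1,|s|)\in A_{q_0}$, contrary to the minimality of $\beta$. Thus $U_j(s)$ holds.

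- **(16).** If $U_j(g(s,t))$ holds, then so does $\mathit{In}_j(s,t)$, and $\beta_j(|s|,|t|)=0$. Apply (A) and (B).

Hence the finite structure is a model of $\Phi_{\mathcal A}$. ∎

Lemmas 4.2 and 4.3 complete the proof of Theorem 4.1. ∎

An *infinity axiom* is a satisfiable sentence with no finite model.

**Corollary 4.4.** *It is undecidable whether a sentence in $\mathrm{Krom}(\forall\exists\forall\exists)$ is an infinity axiom. No computable function of the length of a finitely satisfiable sentence in this class bounds the size of its smallest model.*

*Proof.* The sentence for $\mathcal A$ is an infinity axiom iff $\mathcal A$ is universal. A computable bound would decide finite satisfiability by exhaustive search. ∎

**Remark 4.5.** Unlike the reductions in (K₂), ours produces only satisfiable sentences. It concerns finite models alone and gives no lower bound for unrestricted satisfiability.

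### 4.2. The Prefix ∀∃∀: Decidability

Without the last quantifier there are no witnesses, and a single cyclic timeline suffices. Chains of implications can then be described by linear congruences.

**Theorem 4.6.** *Finite satisfiability in $\mathrm{Krom}(\forall\exists\forall)$ is decidable.*

*Proof.* Write $\mathbb Z_N$ for the integers modulo $N$. Call a family of sets $S_N\subseteq\mathbb Z_N^k$, for $N>4$, *uniform* if it is defined by a finite disjunction of formulas

$$\exists\boldsymbol\lambda\ (A\boldsymbol z+B\boldsymbol\lambda=\boldsymbol c),$$

where the integer matrices $A,B$ and the integer vector $\boldsymbol c$ do not depend on $N$. Uniform families are effectively closed under conjunction, disjunction and existential quantification. In particular, they are closed under elementwise sums and relational composition.

**Lemma 4.7.** *Let the edges of a finite directed graph be labelled by uniform families of the same dimension. For any two nodes, the sums obtained by choosing one vector from each label along a path between them form a uniform family, which can be computed.*

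*Proof.* By Kleene's construction of regular expressions, it suffices to prove closure under the star. Here $S^*$ is the set of all finite sums of members of $S$, including the empty sum. Addition is commutative, so $(S\cup S')^*=S^*+S'^*$. We may therefore assume that $S$ is defined by a single formula as above. Then

$$\boldsymbol z\in S^*\quad\text{iff}\quad \boldsymbol z=\boldsymbol 0\ \text{ or }\ \bigl(S\ne\emptyset\text{ and }\exists h\,\exists\boldsymbol\lambda\ (A\boldsymbol z+B\boldsymbol\lambda=h\boldsymbol c)\bigr).$$

The implication from left to right follows by adding equations. For the converse, represent $h$ by a positive integer and choose $\boldsymbol z_0\in S$. Then $\boldsymbol z-(h-1)\boldsymbol z_0\in S$, so $\boldsymbol z$ is a sum of $h$ members of $S$. ∎

Let $\varphi=\forall x\exists x'\forall y\,\psi$ be a Krom sentence, with each unit clause $L$ written as $L\lor L$. A finite model of its Skolem form contains a cycle of $f$, and this cycle is again a model. As there is no equality, a model on $\mathbb Z_N$ can be pulled back to $\mathbb Z_{5N}$. Thus $\varphi$ is finitely satisfiable iff, for some $N>4$, it has a model on $\mathbb Z_N$ with $x'=x+1$. (In this subsection, $+$ is ordinary addition.)

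For a literal $L$ of $\psi$, or the complement of one, let $L[a,b]$ be its ground instance with $x=a$, $x'=a+1$ and $y=b$. Form a graph whose vertices are the triples $(L,a,b)$, for $a,b\in\mathbb Z_N$. Its edges are

- $(\neg L_1,a,b)\to(L_2,a,b)$ and $(\neg L_2,a,b)\to(L_1,a,b)$, for each clause $L_1\lor L_2$;
- $(L,a,b)\to(L',a',b')$, whenever $L[a,b]=L'[a',b']$.

A finite set of propositional binary clauses is unsatisfiable iff some literal and its complement imply each other through chains of clauses [Aspvall et al. 1979]. So there is no model on $\mathbb Z_N$ iff some $(L,a,b)$ and $(\neg L,a,b)$ are reachable from each other. We show that reachability is uniform.

Fix $L$ and $L'$ with the same predicate and sign. The condition $L[a,b]=L'[a',b']$ is a system of equations $s'=s+e$, where $s\in\{a,b\}$, $s'\in\{a',b'\}$ and $|e|\le1$. Regard it as a multigraph on four unknowns. If some simple cycle has a nonzero total offset, that offset has absolute value at most $4$. The system then has no solution for any $N>4$. Otherwise, its solutions are

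$$(a,b,a',b')=(w_1+e_1,\ w_2+e_2,\ w_3+e_3,\ w_4+e_4).$$

Here the $e_i$ are fixed integers, and the $w_i$ are parameters ranging over $\mathbb Z_N$, one for each connected component. Some of the $w_i$ may thus be the same parameter.

Call these edges *rigid* if $w_1$ and $w_2$ are different parameters and $\{w_3,w_4\}=\{w_1,w_2\}$. Edges arising from clauses also count as rigid. A rigid edge adds a fixed vector to the coordinates and possibly swaps them. After recording the parity of the number of swaps in the nodes, Lemma 4.7 shows that reachability along rigid edges is uniform.

In the non-rigid case, $\{w_1,w_2\}$ and $\{w_3,w_4\}$ share at most one parameter. Call it $w$, taking a new parameter if there is none. Introduce a new symbol $\nu$ and new vertices $(\nu,w)$, and replace the edges in question by

$$(L,w_1+e_1,w_2+e_2)\to(\nu,w)\qquad\text{and}\qquad(\nu,w)\to(L',w_3+e_3,w_4+e_4),$$

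for all values of the parameters. Reachability between old vertices is unchanged.

A *hop* is a path between new vertices with no new vertex in its interior. It consists of a new edge, a rigid path and another new edge, so the hop relation is uniform. Adding the same constant to all coordinates preserves the graph. Hence the existence of a hop from $(\nu,w)$ to $(\nu',w')$ depends only on $\nu$, $\nu'$ and $w'-w$. A second application of Lemma 4.7, in dimension one, shows that reachability between new vertices is uniform.

A path between old vertices is either rigid or can be split at its first and last new vertices. So this reachability relation is uniform as well.

We can therefore compute systems $\Sigma_1,\dots,\Sigma_k$ of linear equations with integer coefficients such that, for each $N>4$, there is no model on $\mathbb Z_N$ iff some $\Sigma_i$ is solvable modulo $N$.

If some $\Sigma_i$ is solvable in $\mathbb Z$, then $\varphi$ has no finite model. Otherwise, diagonalising $\Sigma_i$ by the Smith normal form gives an $N_i\ge1$ modulo which it is unsolvable. Then there is a model on $\mathbb Z_N$ for $N=5N_1\cdots N_k$. The same diagonalisation decides solvability in $\mathbb Z$, which completes the proof. ∎

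## 5. Conclusions

We have shown that finite satisfiability is undecidable for Krom sentences with each of the prefixes ∀∃∀∃…∃. This completes the prefix classification: ∀∃∀ is decidable, and inserting any further quantifier at any position makes it undecidable.

The proof needs no exact test on an individual counter. It combines recursive calls through witnesses with a conserved budget, and it uses finiteness only to obtain a cycle on each timeline.

Two refinements are left open. Our reduction uses a number of binary predicates that grows with the machine, and we do not know whether a fixed number suffices when monadic predicates are freely available. We have also made no attempt to optimise the procedure for ∀∃∀ or to determine the exact complexity of that case.
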